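\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{example}{Example}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the Distribution of the Minimum Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an $m\times n$ matrix of independent exponential entries with
rates $r_ic_j$. Buck, Chan and Robbins conjectured a formula, since proved,
for the expected value of its minimum $k$-assignment. We describe the whole
distribution of the minimum, jointly with the rows and columns it uses, in
terms of $m$ independent individuals, each of which is born once and dies
once. This proves the stronger conjecture of Buck, Chan and Robbins on the
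expected contribution of a submatrix.

When all rates are 1, W\"astlund has conjectured that the moment generating
function has no zeros in the disk $|z|<mn/k$. We prove this up to an absolute
constant factor in the radius when $k=m\le n$, and up to a further factor of
order at most $\log k$ in general. It follows that the minimum is
asymptotically normal whenever $k\to\infty$. For $k=m\le n$ the error in the
normal approximation is $O(k^{-1/2})$.
\end{abstract}

\section{Problem Description and Background}\label{sec:intro}

A {\em $k$-assignment\/} of an $m\times n$ matrix $X$ is a choice of $k$
entries in distinct rows and distinct columns. We write $L_k={\min}_k(X)$ for
the least sum of such entries. In this paper the entries $x_{ij}$ are
independent and exponentially distributed with rates $r_ic_j>0$. The minimum
$k$-assignment is then almost surely unique, and we denote its sets of rows
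and columns by $I_k$ and $J_k$.

For rates 1, formulas for $E(L_k)$ were conjectured by Parisi \cite{p} and by
Coppersmith and Sorkin \cite{cs}, and proved in \cite{lw} and \cite{nps}. The
main conjecture of Buck, Chan and Robbins \cite{bcr} extends them to the rates
$r_ic_j$. Draw the rows from an urn without replacement, with probabilities
proportional to the $r_i$, in the order $i_1,i_2,\dots$. Independently draw
the columns $j_1,j_2,\dots$ using the weights $c_j$. Let $R_t$ and $C_u$ be
the weights left in the two urns after $t$ and $u$ draws. Their formula is
\begin{equation}\label{eq:bcr}
E(L_k)=E\sum_{t,u\ge0,\ t+u<k}\frac1{R_tC_u}.
\end{equation}
It was proved by Linusson and W\"astlund \cite{lw2,w05}. W\"astlund later
found formulas for the higher moments \cite{w10} and, for rates 1, a recursion
for the moment generating function \cite{w26}.

Our first result replaces (\ref{eq:bcr}) by an identity in distribution. Give
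row $i$ a {\em birth time\/} and a {\em lifetime}, both exponential with rate
$r_i$, all $2m$ variables being independent. Let $\tau_1<\dots<\tau_m$ be the
ordered birth times, and put $\tau_0=0$ and $\tau_{m+1}=\infty$. The order of
birth has the law of the urn order, and we take it as $i_1,i_2,\dots$. The
column urn remains independent of the rows. Put
$$A_a=\int_{\tau_a}^{\tau_{a+1}}
\#\{\hbox{rows alive at time }\tau\}\,d\tau .$$

\begin{theorem}\label{th:law}
For $1\le k\le\min(m,n)$, the triple $(I_k,J_k,L_k)$ has the same distribution
as
$$\Big(\{i_1,\dots,i_k\},\ \{j_1,\dots,j_k\},\
\sum_{a=1}^k\frac{A_a}{C_{k-a}}\Big).$$
If $k<\min(m,n)$, this remains true when $L_{k+1}-L_k$ is appended to the
first list and $\sum_{a=0}^k(\tau_{a+1}-\tau_a)/C_{k-a}$ to the second.
\end{theorem}

\begin{example}
If $k=m=n$ and all rates are 1, then $L_n$ is distributed as
$$\int_{\tau_1}^\infty
\frac{\#\{\hbox{rows alive at time }\tau\}}
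     {\#\{\hbox{rows born by time }\tau\}}\,d\tau .$$
For $n=3$ this gives
$$E(e^{zL_3})=\frac{6(162-90z+16z^2-z^3)}{(4-z)(3-z)^5},$$
in agreement with \cite{w26}.
\end{example}

Buck, Chan and Robbins also made a stronger conjecture
\cite[Conjecture 3]{bcr}, which divides (\ref{eq:bcr}) among the submatrices
of $X$. We know of no earlier proof of it. It follows quickly from
Theorem~\ref{th:law}, and we state it with $k+1$ in place of their $k$.

\begin{theorem}\label{th:contrib}
Let $0\le k<\min(m,n)$, and let $I$ and $J$ be sets of $k$ rows and $k$
columns. Then
$$E(L_{k+1};\,I_k=I,\,J_k=J)=
\sum\Big(\prod_{t=1}^k\frac{r_{i_t}c_{j_t}}{R_{t-1}C_{t-1}}\Big)
\sum_{t,u\ge0,\ t+u\le k}\frac1{R_tC_u},$$
the outer sum being over all orderings $(i_1,\dots,i_k)$ of $I$ and
$(j_1,\dots,j_k)$ of $J$.
\end{theorem}

Now let all rates be 1, let $k\le m\le n$, and put
$$F(z)=E(e^{zL_k}),\qquad \rho=mn/k.$$
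The function $F$ is rational, and its pole of least modulus is at $\rho$.
W\"astlund \cite{w26} proposed the following.

\begin{conjecture}\label{conj:w}
$F$ has no zeros in the disk $|z|<\rho$.
\end{conjecture}

He observed that this would give a central limit theorem for $k=m=n$, and he
predicted that the $p$th cumulant is then of order $n^{1-p}$. Mordant
\cite{mo} has since proved the central limit theorem for $k=m=n$ and uniform
entries, by a method that leaves the conjecture open. Our main application of
Theorem~\ref{th:law} is a zero-free disk. Define
$$\Lambda=1\quad\hbox{if }k=m,\qquad
\Lambda=1+\log\frac n{n-k}\quad\hbox{if }k<m.$$
Thus $\Lambda$ is bounded if $k=m$ or if $k/n$ stays away from 1, and always
$\Lambda\le1+\log(k+1)$.

\begin{theorem}\label{th:zero}
There is an absolute constant $\gamma\in(0,\frac12)$ such that, for all
$k\le m\le n$, the function $F$ has no zeros in the disk
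$|z|\le\gamma\rho/\Lambda$.
\end{theorem}

\begin{theorem}\label{th:clt}
For all $k\le m\le n$ and $p\ge1$, the $p$th cumulant of $L_k$ satisfies
$$|\kappa_p|\le 8\,p!\,k\,\rho^{-p}(\Lambda/\gamma)^{p-1}.$$
Moreover, if $\Phi$ is the standard normal distribution function, then
$$\sup_x\Big|\Pr\Big(\frac{L_k-E(L_k)}{\sqrt{\operatorname{Var}L_k}}\le x\Big)
-\Phi(x)\Big|=O\Big(\frac{\Lambda^2}{\sqrt k}\Big)$$
with an absolute implied constant.
\end{theorem}

\begin{example}
For $k=m=n$ there are no zeros in $|z|\le\gamma n$, and
$\kappa_p=O(n^{1-p})$ for each $p$. The mean is $\zeta(2)+O(1/n)$, and the
variance is $(4\zeta(2)-4\zeta(3))/n+O(n^{-2})$ by \cite{w10}. So the
distribution function of $\sqrt n\,(L_n-\zeta(2))$ is within $O(n^{-1/2})$ of
that of a centered normal variable with variance $4\zeta(2)-4\zeta(3)$.
\end{example}

The order $k^{-1/2}$ cannot be improved uniformly in $n$. Indeed, if $k=m$ is
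fixed and $n\to\infty$, then $nL_k$ tends in distribution to a sum of $k$
independent exponentials of rate 1.

Theorem~\ref{th:zero} falls short of Conjecture~\ref{conj:w} by the factor
$\gamma/\Lambda$, and the conjecture with its exact radius remains open.

Section~\ref{sec:rank1} proves Theorems~\ref{th:law} and \ref{th:contrib}. It
uses the auxiliary matrix of \cite{bcr} and a change of variables along a tree
of shortest paths. Such a change of variables, followed by a sum over trees
with nested neighborhoods, is also the basis of Mordant's work \cite{mo}. He
approximates the square uniform problem by a law with independent exponential
gaps and conditionally independent rows. Theorem~\ref{th:law} shows that a law
of this kind is exact for exponential entries, for every $k$, $m$, $n$ and
every rank 1 rate matrix. For rates 1, independent exponential increments
between the costs of related assignments go back to \cite{nps}.

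Section~\ref{sec:zero} proves Theorem~\ref{th:zero}, and Section~\ref{sec:clt}
deduces Theorem~\ref{th:clt}.

Section~\ref{sec:unequal} shows that Conjecture~\ref{conj:w} does not extend
to rank 1 rate matrices, even up to a constant factor.

\section{Theory for a rank 1 rate matrix}\label{sec:rank1}

\subsection{Shortest paths}

Suppose first that $1\le k<\min(m,n)$. Fix sets $I$ and $J$ of $k$ rows and
$k$ columns and a bijection $\pi:I\to J$, which we regard as a $k$-assignment.
Merge the rows outside $I$ into one row $*$ and the columns outside $J$ into
one column $0$, keeping the least entry of each merged block. The resulting
matrix $Y$ has independent exponential entries with rates $r_ic_j$, where
$r_*=\sum_{i\notin I}r_i$ and $c_0=\sum_{j\notin J}c_j$. By
\cite[Lemmas 4 and 5]{bcr}, $\pi$ is a minimum $k$-assignment of $X$ if and
only if it is one of $Y$, and in that case ${\min}_{k+1}(X)={\min}_{k+1}(Y)$.

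Append to $Y$ a column $\infty$ of zeros and set $\pi(*)=\infty$. Form a
directed graph on the columns which has, for each row $i$ and each column
$j\ne\pi(i)$, an arc $j\to\pi(i)$ of length $y_{ij}-y_{i\pi(i)}$. This arc
stands for moving row $i$ to column $j$.

Any other way of assigning all $k+1$ rows differs from $\pi$ by disjoint
cycles and at most one path, which leads from $0$ to the vacated column. The
change in cost is the total length. We obtain a $(k+1)$-assignment of $Y$ if
column $\infty$ is vacated, and a $k$-assignment of $Y$ otherwise. We discard
the null event that a cycle has length zero or that two paths from $0$ to the
same column have equal length. Then $\pi$ is minimum if and only if all cycles
have positive length and the distance $\nu_j$ from $0$ to each $j\in J$ is
positive. In that case $L_{k+1}-L_k=\nu_\infty$.

The shortest paths form a tree rooted at $0$. Let $p(i)$ be the parent of
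$\pi(i)$ in this tree, and put $\lambda_i=\nu_{\pi(i)}+y_{i\pi(i)}$. Then
$\nu_0=0$, $\lambda_*=\nu_\infty$, and
\begin{equation}\label{eq:dual}
y_{ij}\ge\lambda_i-\nu_j,\quad
\hbox{with equality exactly when }j\in\{\pi(i),p(i)\}.
\end{equation}
Conversely, suppose that $p$ defines a tree rooted at $0$, and that
(\ref{eq:dual}) holds for some numbers with $\nu_0=0$ and $\nu_j>0$ on $J$.
Summing (\ref{eq:dual}) along paths and cycles shows that $\pi$ is minimum,
that the $\nu_j$ are the distances, and that $p$ is the tree of shortest
paths.

For $j=\infty$, (\ref{eq:dual}) says that $\lambda_i\le\lambda_*$, with
equality for $i\in I$ exactly on the set $D=\{i\in I:p(i)=\infty\}$. Fix $p$.
There are $2k+1-|D|$ random entries for which (\ref{eq:dual}) is an equality.
We replace them by the equally many variables
\begin{equation}\label{eq:vars}
\nu_j\quad(j\in J),\qquad \lambda_i\quad(i\in I\setminus D),\qquad\lambda_*.
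\end{equation}
Each list is an integer linear function of the other, so the Jacobian is
$\pm1$. The variables range over the set where
$0<\nu_{\pi(i)}<\lambda_i\le\lambda_*$ for $i\in I$ and
$\nu_{p(i)}<\lambda_i$ for $i\notin D$. Here and below, ``$i\notin D$''
includes $i=*$. Put
$$C(s)=\sum_{j\in J\cup\{0\},\ \nu_j<s}c_j,\qquad T(s)=\int_0^sC(s')\,ds'.$$
Each remaining entry satisfies (\ref{eq:dual}) with probability
$\exp(-r_ic_j\max(0,\lambda_i-\nu_j))$. So, on the event that $\pi$ is minimum
with tree $p$, the variables (\ref{eq:vars}) have density
\begin{equation}\label{eq:dens}
\prod_{i\in I}r_ic_{\pi(i)}\ \prod_{i\notin D}r_ic_{p(i)}\
\prod_{i\in I\cup\{*\}}e^{-r_iT(\lambda_i)}.
\end{equation}

\subsection{The tree lemma}

Next we sum (\ref{eq:dens}) over $p$. Recall that $C_0$ is the total weight of
all the columns.

\begin{lemma}\label{lem:tree}
Fix $D$ and the variables {\rm(\ref{eq:vars})}, with
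$0<\nu_{\pi(i)}<\lambda_i\le\lambda_*$ for $i\in I$. Then
$$\sum_p\prod_{i\notin D}c_{p(i)}=\frac{c_0}{C_0}\prod_{i\notin D}C(\lambda_i),$$
where the sum is over trees $p$ with the given set $D$ such that
$\nu_{p(i)}<\lambda_i$ for $i\notin D$.
\end{lemma}
{\em Proof:\/}\
Take the rows $i\notin D$ in increasing order of $\lambda_i$, with $*$ last.
Call a column $j\ne\infty$ eligible for $i$ if $\nu_j<\lambda_i$. Choose
$p(i)=j$ among the eligible columns with probability $c_j/C(\lambda_i)$, and
draw the arc $p(i)\to\pi(i)$, which may be a loop. Draw the arcs
$\infty\to\pi(i)$, $i\in D$, just before the last choice. We must show that
the result is a tree with probability $c_0/C_0$.

Give column $\infty$ weight zero. Let $Z$ be the weight of the component of
$0$ as long as no cycle has appeared, and let $Z=0$ afterwards. Suppose there
is no cycle when row $i$ has its turn. Then $\pi(i)$ has no incoming arc, so
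it is the root of a tree, of weight $g$ say, disjoint from the tree of $0$.
Because of the order of the rows, all columns of both trees other than
$\infty$ are eligible for $i$. Hence $Z$ increases by $g$ with probability
$Z/C(\lambda_i)$, drops to zero with probability $g/C(\lambda_i)$, and is
otherwise unchanged. Drawing the arcs out of $\infty$ does not change $Z$.

Thus $E(Z)$ is constant. Initially $Z=c_0$. At the end $Z=C_0$ if we have a
tree, and $Z=0$ otherwise. $\Box$\medskip

{\em Proof of Theorem~\ref{th:law}:\/}\
Number the columns of $J$ so that $\nu_{j_k}<\dots<\nu_{j_1}$, and number the
rows of $I$ so that $\pi(i_a)=j_{k+1-a}$. To specify $I$, $J$, $\pi$ and the
order of the $\nu_j$ is the same as to specify these two sequences. Change
variables to
$$\tau_a=T(\nu_{\pi(i_a)})\ \ (1\le a\le k),\qquad \tau_{k+1}=T(\lambda_*),
\qquad d_i=T(\lambda_i)\ \ (i\in I\setminus D).$$
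The function $T$ has slope $C_{k-a}$ while its value is between $\tau_a$ and
$\tau_{a+1}$. So the change of variables is triangular, with Jacobian
$$C_0C_1\cdots C_k\prod_{i\in I\setminus D}C(\lambda_i).$$
Since $C_k=c_0$ and $C(\lambda_*)=C_0$, formula (\ref{eq:dens}) and
Lemma~\ref{lem:tree} give the density
$$\prod_{u=1}^k\frac{c_{j_u}}{C_{u-1}}\ \cdot\ r_*e^{-r_*\tau_{k+1}}
\prod_{i\in I\setminus D}r_i^2e^{-r_id_i}\prod_{i\in D}r_ie^{-r_i\tau_{k+1}}$$
on the set where $0<\tau_1<\dots<\tau_{k+1}$ and
$\tau_a<d_{i_a}<\tau_{k+1}$ for $i_a\notin D$.

The first product is the probability of drawing $j_1,\dots,j_k$ from the urn.
The rest is the density of the following event: row $i_a$ is born at $\tau_a$
for each $a\le k$, the next birth is at $\tau_{k+1}$, the rows in $D$ are
still alive then, and each $i\in I\setminus D$ dies at $d_i$.

The entry $\lambda_i-\nu_{\pi(i)}$ of the minimum assignment is the time for
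which row $i$ is alive before $\tau_{k+1}$, if time between $\tau_a$ and
$\tau_{a+1}$ is divided by $C_{k-a}$. Summing over $i$ gives the formula for
$L_k$. In the same way $\lambda_*=T^{-1}(\tau_{k+1})$ gives the formula for
$L_{k+1}-L_k$.

Finally, if $k=\min(m,n)$, add a row and a column of weight $\epsilon$. With
probability tending to 1 as $\epsilon\to0$, this changes neither of the two
triples in the theorem. $\Box$

\subsection{The expected contribution of a submatrix}

{\em Proof of Theorem~\ref{th:contrib}:\/}\
The case $k=0$ is immediate, so let $1\le a\le k$. Row $i$ is alive at time
$\tau$ with probability $\tau r_ie^{-r_i\tau}$, which is $\tau$ times the
density of its birth time. Hence, for a set $S$ of $a$ rows, the expectations
of $A_a$ and of $\tau_a$ on the event $\{i_1,\dots,i_a\}=S$ are both equal to
$$\int_0^\infty\sum_{i\in S}\tau r_ie^{-r_i\tau}
\prod_{l\in S\setminus\{i\}}(1-e^{-r_l\tau})
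\prod_{l\notin S}e^{-r_l\tau}\,d\tau .$$
Given $S$, the order of the later births is independent of $A_a$ and $\tau_a$.
So in computing $E(L_{k+1};\,I_k=I,\,J_k=J)$ from Theorem~\ref{th:law} we may
replace $A_a$ by $\tau_a$. This replaces $L_{k+1}$ by
$\sum_{a=0}^k\tau_{a+1}/C_{k-a}$. Given the order of birth, $\tau_{a+1}$ has
mean $\sum_{t\le a}1/R_t$, and the theorem follows. $\Box$\medskip

Summing over $I$ and $J$ recovers (\ref{eq:bcr}).

\section{A zero-free disk for equal rates}\label{sec:zero}

We shall write $F(z)$ as an integral over the gaps between births, and rotate
each variable of integration so that the contour passes through a saddle
point. We then show that the ratio of $F$ to its saddle point value is bounded
by an absolute constant. The ratio is holomorphic and equals 1 at $z=0$, so
Schwarz's lemma finishes the proof.

\subsection{A product formula}

All rates are now 1. If $k<m$, we transpose $X$, so that $m$ becomes the
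larger dimension. Put
$$\mu=m-k,\qquad b_a=m-a,\qquad K=\min(k,m-1).$$
Then $\Lambda=1$ if $\mu=0$, and $\Lambda=1+\log(m/\mu)$ if $\mu>0$. We may
assume $m\ge2$, since $L_k$ is exponential when $m=1$.

Two absolute constants occur below. The first, $B\ge1$, is fixed in
Section~\ref{sec:end}. The second, $\theta>0$, is then taken sufficiently
small. Constants implied by $O(\cdot)$ and $\lesssim$ may depend on $B$ but on
nothing else. We put $\eta=\theta/\Lambda$ and assume $|z|\le\eta\rho$.

Let $w_a=z/(n-k+a)$ for $1\le a\le k$, let $w_{k+1}=0$, and put
$\Delta_l=w_{l-1}-w_l$ for $2\le l\le K+1$. Since $(n-k+a)/a\ge n/k$, we have
\begin{equation}\label{eq:w}
|w_a|\le\frac{\eta m}a,\qquad
|\Delta_l|\le\frac{\eta m}{l(l-1)}\ \ (l\le k),\qquad
\sum_{l=a+1}^k|\Delta_l|\le\frac{\eta b_a}a .
\end{equation}
If $\mu>0$ there is one further difference, with $|\Delta_{k+1}|\le\eta m/k$.
To account for it we set $q_j=m/(kb_j\Lambda)$ if $\mu>0$, and $q_j=0$ if
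$\mu=0$. When $\mu>0$, the sum $\sum_{j\le k}1/b_j$ is at most $\Lambda$, and
it is at most $2k/m$ if $k\le m/2$. Hence
\begin{equation}\label{eq:q}
q_1+\dots+q_k\le2.
\end{equation}

For $u\in{\mathbb C}^K$, $1\le j\le k$ and $j\le l\le K+1$, put
$$t_{jl}=\sum_{a=j}^{l-1}\frac{u_a}{b_a},\qquad
g_{jl}=\sum_{i=j+1}^l\Delta_it_{ji}.$$
Let $P_j$ be the polygonal path with vertices $0=t_{jj},\dots,t_{j,K+1}$,
followed by a horizontal ray to $+\infty$. We call the segment or ray starting
at $t_{jl}$ {\em piece\/} $l$. On piece $l$ let $G(t)=w_lt+g_{jl}$. Then $G$
is continuous along $P_j$ and starts at 0. Define the entire functions
$$\psi_j(u)=\int_{P_j}e^{G(t)-t}\,dt,\qquad\Psi=\psi_1\cdots\psi_k .$$

In Theorem~\ref{th:law} we now have $C_{k-a}=n-k+a$ and
$\tau_{a+1}-\tau_a=\xi_a/b_a$, where $\xi_1,\dots,\xi_K$ are independent
exponentials of rate 1. If the $j$th row to be born has lifetime $t$, it
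contributes $G(t)$, evaluated with $u=\xi$, to $zL_k$. The lifetimes are
independent, so
\begin{equation}\label{eq:prod}
F(z)=E\,\Psi(\xi).
\end{equation}
Convergence follows from (\ref{eq:crude}) below, applied with $|z|$ in place
of $z$.

When we differentiate $\psi_j$, the terms coming from the motion of the
vertices cancel, because $G$ is continuous. Thus, for $a\ge j$,
\begin{equation}\label{eq:der}
\partial_a\psi_j=\frac1{b_a}\sum_{l=a+1}^{K+1}\Delta_l
\int_{{\rm pieces}\ \ge l}e^{G(t)-t}\,dt ,
\end{equation}
while $\psi_j$ does not depend on $u_a$ for $a<j$.

Suppose that every $u_a$ lies in the sector $|\arg u_a|\le\arcsin\frac18$. Let
$s$ be arc length along $P_j$, and put $S=\re t-\eta s$. Then $\re t\ge0.9s$
and $dS/ds\ge\frac12$. Put
$$h_j=\frac1m\sum_{a=j}^Kw_au_a,\qquad Y_l=\sum_{a=l}^K\frac{|u_a|}a .$$
The identity $1/b_a=1/m+a/(mb_a)$ and (\ref{eq:w}) show that, on piece $l$,
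\begin{equation}\label{eq:basic}
|G(t)-h_j|\le\eta(s+Y_l),\qquad\hbox{hence}\qquad
|e^{G(t)-t}|\le|e^{h_j}|\,e^{\eta Y_l-S}.
\end{equation}
Since $|h_j|\le\eta Y_j$ and $\sum_jY_j=\sum_a|u_a|$, we get
\begin{equation}\label{eq:crude}
|\Psi(u)|\le2^k\exp\Big(2\eta\sum_a|u_a|\Big).
\end{equation}

\subsection{Tame gaps}

Let ${\cal D}$ be the polydisk of vectors $\alpha\in{\mathbb C}^K$ with
$$|\alpha_a-1|\le\epsilon_a,\qquad\hbox{where}\quad
\epsilon_a=\frac1{16}\Big(\frac1\Lambda+\frac\mu{b_a}\Big)\le\frac18 .$$
We write $\alpha x$ for the coordinatewise product. Given
$\alpha\in{\cal D}$, we call $x\in[0,\infty)^K$ {\em tame\/} if, for all
$j\le l\le K$,
\begin{equation}\label{eq:tame}
\sum_{a=1}^lx_a\le Bl,\qquad
\Big|\sum_{a=j}^l\frac{\alpha_a(x_a-1)}{b_a}\Big|\le B .
\end{equation}
The tame vectors form a convex set containing $\one=(1,\dots,1)$. Let
$\beta=\frac12$ if $\mu=0$, and $\beta=1$ if $\mu>0$.

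\begin{lemma}\label{lem:tame}
Let $\alpha\in{\cal D}$, let $x$ be tame, and let $u=\alpha x$. Then for each
$j$:
\begin{itemize}
\item[\rm(a)] $\psi_j=e^{h_j}(1+O(\theta))$, and in particular $\psi_j\ne0$.
\item[\rm(b)] Along $P_j$ we have
$|e^{G-t}/\psi_j|\lesssim(1+s^{-1/4})e^{-S}$. At the vertex $t_{jl}$ we also
have $|e^{G-t}/\psi_j|\lesssim(m/l)^{1/2}e^{-S}$.
\item[\rm(c)] At the vertex $t_{jl}$, $l>j$, we have
$e^{-S}\lesssim(b_{l-1}/b_j)^\beta$.
\item[\rm(d)] The measure $|e^{G-t}/\psi_j|\,ds$ has total mass $O(1)$. For
$l>j$, its mass on the pieces $\ge l$ is $O((b_{l-1}/b_j)^\beta)$. For
$l\le m/2$, its mass on the pieces $<l$ is $O((l/m)^{3/4})$.
\end{itemize}
\end{lemma}
{\em Proof:\/}\
Summing the first condition in (\ref{eq:tame}) over dyadic ranges gives
$Y_l\lesssim\log(em/l)$. The same condition gives $s\le3Bl/m$ on piece $l$
when $l\le\min(K,m/2)$. On the other pieces $Y_l=O(1)$. So, along the whole
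path,
$$Y_l\lesssim1+\log^+(1/s).$$
Since $\int_{P_j}e^{-t}dt=1$, (\ref{eq:basic}) gives
$$|e^{-h_j}\psi_j-1|\le\int_0^\infty
\big(e^{O(\theta)(1+s+\log^+(1/s))}-1\big)e^{-0.9s}\,ds=O(\theta).$$
This proves (a). Part (b) follows from (a), (\ref{eq:basic}) and the two
bounds on $Y_l$.

At the vertex $t_{jl}$, the second condition in (\ref{eq:tame}) gives
$$S\ge(1-2\eta)\re t_{jl}\ge
\sum_{a=j}^{l-1}\frac{1-2\eta-\epsilon_a}{b_a}-B .$$
Also $\sum_{a=j}^{l-1}1/b_a\ge\log(b_j/b_{l-1})$. If $\mu=0$ we use
$2\eta+\epsilon_a\le\frac12$. If $\mu>0$ we use
$\sum_a(2\eta+\epsilon_a)/b_a=O(1)$, which holds because
$\sum_a1/b_a\le\Lambda$ and $\sum_a\mu/b_a^2\le2$. This proves (c).

Part (d) follows by integrating (b), using (c), $dS/ds\ge\frac12$, and the
bound $s\le3Bl/m$. $\Box$

\subsection{The saddle point}

\begin{lemma}\label{lem:saddle}
There is a holomorphic function $\alpha=\alpha(z)\in{\cal D}$ on
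$|z|<\eta\rho$ such that $\alpha(0)=\one$, $\alpha_a-1=O(\theta)$, and
\begin{equation}\label{eq:saddle}
\alpha_a=1+\alpha_a\frac{\partial_a\Psi(\alpha)}{\Psi(\alpha)},
\qquad 1\le a\le K.
\end{equation}
\end{lemma}
{\em Proof:\/}\
Let $\alpha\in{\cal D}$ and $j\le a$. By (\ref{eq:w}), (\ref{eq:der}) and
Lemma~\ref{lem:tame}(d) with $x=\one$,
$$\Big|\frac{\partial_a\psi_j(\alpha)}{\psi_j(\alpha)}\Big|
\lesssim\frac\eta a+\theta q_j\frac\mu{b_a},$$
where the second term comes from $l=k+1$. Summing over $j\le a$ and using
(\ref{eq:q}), we get $|\partial_a\Psi/\Psi|\lesssim\theta\epsilon_a$.

In the norm $\max_a|v_a|/\epsilon_a$, the right side of (\ref{eq:saddle})
therefore maps the unit ball about $\one$ holomorphically into the ball of
radius $O(\theta)$. By Cauchy's estimate it is a contraction of the ball of
radius $\frac12$. Its iterates starting from $\one$ are holomorphic in $z$ and
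converge uniformly. When $z=0$ we have $\Psi\equiv1$, so $\alpha(0)=\one$.
$\Box$\medskip

From now on $\alpha=\alpha(z)$. By (\ref{eq:crude}) and Cauchy's theorem, we
may rotate the $a$th half-line of integration in (\ref{eq:prod}) onto the ray
through $\alpha_a$. This gives
\begin{equation}\label{eq:H}
F(z)=H(z)\,\Psi(\alpha)\prod_a\alpha_ae^{1-\alpha_a},\qquad
H(z)=E\,\varphi(\xi),
\end{equation}
where
$$\varphi(x)=\frac{\Psi(\alpha x)}{\Psi(\alpha)}
\exp\Big(-\sum_a(\alpha_a-1)(x_a-1)\Big).$$
The factor multiplying $H$ in (\ref{eq:H}) is holomorphic and has no zeros. So
$H$ is holomorphic, it has the same zeros as $F$, and $H(0)=1$. By
(\ref{eq:saddle}), $\log\varphi$ and its gradient vanish at $x=\one$.

\subsection{Two estimates for the integrand}

For $v\in{\mathbb R}^K$ and $j<l$ put
$$\dot t_{jl}=\sum_{a=j}^{l-1}\frac{\alpha_av_a}{b_a},\qquad
\omega_{jl}=\Big(\frac ml\Big)^{1/2}\Big(\frac{b_{l-1}}{b_j}\Big)^\beta,$$
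and define the positive semidefinite quadratic form
$$Q(v)=\frac1\theta\sum_{1\le j<l\le K+1}
|\Delta_l|\,\omega_{jl}\,|\dot t_{jl}|^2 .$$

\begin{lemma}\label{lem:quad}
The trace of $Q$ is bounded by an absolute constant that does not depend on
$B$. If $x$ is tame, then $|\varphi(x)|\le\exp(O(\theta)\,Q(x-\one))$.
\end{lemma}
{\em Proof:\/}\
The form $|\dot t_{jl}|^2$ has trace at most
$2\sum_{a<l}b_a^{-2}\le4l/(mb_{l-1})$. Also
$\sum_{j<l}b_j^{-1/2}\le3l/\sqrt m$. Since $\beta\ge\frac12$, the terms of $Q$
with a given $l\le k$ contribute to the trace at most a constant times
$$\frac m{l^2}\cdot\frac l{mb_{l-1}}\cdot
\Big(\frac{mb_{l-1}}l\Big)^{1/2}\cdot\frac l{\sqrt m}
=\frac1{\sqrt{l\,b_{l-1}}}.$$
These numbers have a bounded sum. If $\mu>0$, then $\beta=1$, and the terms
with $l=k+1$ contribute at most a constant times $(k/m)^{1/2}\sum_jq_j\le2$.
This proves the first statement.

Now let $v=x-\one$ and $u=\alpha(\one+rv)$ for $0\le r\le1$. A dot denotes
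$d/dr$, in agreement with the notation $\dot t_{jl}$. Lemma~\ref{lem:tame}
applies for every $r$. Fix $j$, and let $\dot g$ be the function equal to
$\dot g_{jl}$ on piece $l$. It jumps by $\Delta_l\dot t_{jl}$ at the vertex
$t_{jl}$. Therefore
$$\dot\psi_j=\int_{P_j}\dot g\,e^{G-t}dt,\qquad
\ddot\psi_j=\int_{P_j}\dot g^2e^{G-t}dt
-\sum_{l>j}\Delta_l\,\dot t_{jl}^{\,2}\,e^{G(t_{jl})-t_{jl}}.$$
Writing $\langle f\rangle=\psi_j^{-1}\int_{P_j}fe^{G-t}dt$, we obtain
\begin{equation}\label{eq:second}
\frac{d^2}{dr^2}\log\psi_j=\langle\dot g^2\rangle-\langle\dot g\rangle^2
-\sum_{l>j}\Delta_l\,\dot t_{jl}^{\,2}\,
\frac{e^{G(t_{jl})-t_{jl}}}{\psi_j}.
\end{equation}
Put $\Sigma_j=\sum_{l>j}|\Delta_l|\omega_{jl}|\dot t_{jl}|^2$. The sum in
(\ref{eq:second}) is $O(\Sigma_j)$ by Lemma~\ref{lem:tame}(b) and (c).

The difference $\langle\dot g^2\rangle-\langle\dot g\rangle^2$ does not change
when a constant is added to $\dot g$. So we may replace $\dot g$ by
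$\sum_{l>j}\Delta_l\dot t_{jl}\chi_l$, where $\chi_l$ is the indicator of the
pieces $\ge l$ if $l>m/2$, and minus the indicator of the pieces $<l$ if
$l\le m/2$. In either case Lemma~\ref{lem:tame}(d) shows that the support of
$\chi_l$ has mass $O((l/m)^{5/4}\omega_{jl})$. The total mass is $O(1)$, so
the inequalities of Minkowski and Cauchy--Schwarz give
$$|\langle\dot g^2\rangle-\langle\dot g\rangle^2|\lesssim
\Big(\sum_{l>j}|\Delta_l||\dot t_{jl}|(l/m)^{5/8}\omega_{jl}^{1/2}\Big)^2
\le\Sigma_j\sum_l|\Delta_l|(l/m)^{5/4}.$$
The last sum is $O(\theta)$ by (\ref{eq:w}) and the bound on $\Delta_{k+1}$.

Hence (\ref{eq:second}) is $O(\Sigma_j)$. Since $\sum_j\Sigma_j=\theta Q(v)$,
Taylor's formula for $\log\varphi(\one+rv)$ completes the proof.
$\Box$\medskip

Outside the tame set the $\psi_j$ may vanish, but we need only an upper bound
there.

\begin{lemma}\label{lem:lip}
Suppose that $x$ is tame, $x'\in[0,\infty)^K$, and $\sum_a|x'_a-x_a|\le W$.
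Then $|\varphi(x')|\le e^{O(\theta W)}|\varphi(x)|$.
\end{lemma}
{\em Proof:\/}\
Since $\alpha_a-1=O(\theta)$, the exponential factor in $\varphi$ changes by a
factor $e^{O(\theta W)}$. Put $V_j=\sum_{a\ge j}|x'_a-x_a|/a$, so that
$\sum_jV_j\le W$. We shall prove that
\begin{equation}\label{eq:lip}
|\psi_j(\alpha x')-\psi_j(\alpha x)|\lesssim\theta(V_j+q_jW)M_j,
\quad\hbox{where }M_j=e^{O(\theta V_j)}|\psi_j(\alpha x)|.
\end{equation}
This gives
$|\psi_j(\alpha x')/\psi_j(\alpha x)|\le e^{O(\theta)(V_j+q_jW)}$, and the
lemma then follows from (\ref{eq:q}).

Let $y$ lie in the box with opposite corners $x$ and $x'$. In passing from
$u=\alpha x$ to $u=\alpha y$, the number $h_j$ changes by at most $2\eta V_j$,
and $Y_l$ changes by at most $2V_j$ for $l\ge j$. On a piece
$l\le\min(K,m/2)$ we now have $s\le3(B+V_j)l/m$. As in the proof of
Lemma~\ref{lem:tame}, it follows that $Y_l\lesssim1+V_j+\log^+(1/s)$. So
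(\ref{eq:basic}) and Lemma~\ref{lem:tame}(a) give, throughout the box,
$$|e^{G-t}|\lesssim M_j(1+s^{-1/4})e^{-S}.$$

We integrate (\ref{eq:der}) from $x$ to $x'$ along two segments in the box,
first raising the coordinates that must rise and then lowering the others. By
(\ref{eq:w}), the terms with $l\le k$ contribute $O(\theta V_jM_j)$. This
proves (\ref{eq:lip}) when $\mu=0$.

When $\mu>0$, the term $l=k+1$ contributes at most a constant times
$$\frac{\eta m}k\,M_j\int e^{-S(y)}\sum_{a=j}^k\frac{|dy_a|}{b_a},\qquad
\hbox{where }S(y)=\sum_{a=j}^k(\re\alpha_a-\eta|\alpha_a|)\frac{y_a}{b_a}.$$
The coefficients $\re\alpha_a-\eta|\alpha_a|$ lie in $[\frac12,2]$. It remains
to show that the integral is $O(W/b_j)$.

If $W\le\mu$, then $\int\sum_a|dy_a|/b_a\le W/\mu$, so $S(y)$ stays within 2
of $S(x)$. Thus $e^{-S(y)}\lesssim\mu/b_j$ by Lemma~\ref{lem:tame}(c), which
suffices.

If $W>\mu$, then $e^{-S(y)}\lesssim W/b_j$ throughout the box. This is trivial
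if $b_j<W$. Otherwise drop from $S(y)$ the nonnegative terms with $b_a<W$.
What remains is within 2 of its value at $x$, and we apply
Lemma~\ref{lem:tame}(c) with $b_{l-1}=\lceil W\rceil$. On each of the two
segments $S(y)$ is monotone and $\sum_{a\ge j}|dy_a|/b_a\le2|dS|$. So the
integral is at most $4\max e^{-S(y)}\lesssim W/b_j$. $\Box$

\subsection{Completion of the proof}\label{sec:end}

We use Talagrand's inequality for the exponential distribution \cite{t}, in
the form given by Maurey \cite{ma}. There is an absolute constant
$\gamma_0>0$ with the following property. If ${\cal A}\subseteq[0,\infty)^K$
is compact and nonempty, and
$$U(x)=\min_{y\in{\cal A}}\sum_a\min\big(|x_a-y_a|,\,|x_a-y_a|^2\big),$$
then
\begin{equation}\label{eq:tal}
E\,e^{\gamma_0U(\xi)}\le1/\Pr(\xi\in{\cal A}).
\end{equation}
(The inequality is usually stated for the two-sided exponential distribution.
Our version follows by taking absolute values of the coordinates.)\medskip

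{\em Proof of Theorem~\ref{th:zero}:\/}\
Fix $z$. Let ${\cal A}$ be the set of $y\in[0,\infty)^K$ that satisfy
(\ref{eq:tame}) with $B_0$ in place of $B$ and have $Q(y-\one)\le B_0$. We can
choose the absolute constant $B_0$ so that $\Pr(\xi\in{\cal A})\ge\frac12$.
For the first condition in (\ref{eq:tame}), use the maximal inequality for the
reverse martingale $(\xi_1+\dots+\xi_l)/l$. For the second, use Kolmogorov's
inequality and $\sum_a|\alpha_a|^2/b_a^2\le3$. For the condition on $Q$, use
Markov's inequality, since $E\,Q(\xi-\one)$ is the trace of $Q$. We fix
$B=B_0+2$.

Given $x'\in[0,\infty)^K$, let $y\in{\cal A}$ attain the minimum defining
$U(x')$, and put $W=1+U(x')$. Define $x$ by
$$x_a=\begin{cases}
x'_a&\hbox{if $|x'_a-y_a|\le1$ and $b_a>W$,}\\
y_a&\hbox{otherwise.}\end{cases}$$
Then $|x_a-y_a|\le1$ and $\sum_a(x_a-y_a)^2\le W$. By Cauchy--Schwarz,
$$\sum_a\frac{|x_a-y_a|}{b_a}\le\Big(W\sum_{b>W}b^{-2}\Big)^{1/2}\le\sqrt2 .$$
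So $x$ is tame. Since $Q$ has bounded trace,
$$Q(x-\one)\le2Q(y-\one)+2Q(x-y)\lesssim W.$$
At most $W$ indices have $b_a\le W$, so $\sum_a|x'_a-x_a|\le2W$.
Lemmas~\ref{lem:quad} and \ref{lem:lip} now give
$$|\varphi(x')|\le\exp\big(O(\theta)(1+U(x'))\big).$$

For small $\theta$, (\ref{eq:tal}) shows that $|H(z)|\le3$ on $|z|<\eta\rho$.
Since $H(0)=1$, Schwarz's lemma gives $|H(z)-1|\le4|z|/(\eta\rho)$. So $H$,
and hence $F$, has no zeros in $|z|\le\eta\rho/5$. We take $\gamma=\theta/5$.
$\Box$

\section{Cumulants and normal approximation}\label{sec:clt}

All rates are still 1. We need two more facts from Theorem~\ref{th:law}.

\begin{lemma}\label{lem:chain}
We have $|F(z)|\le(1-|z|/\rho)^{-2k}$ for $|z|<\rho$, and
$\operatorname{Var}L_k\ge k/(8\rho^2)$.
\end{lemma}
{\em Proof:\/}\
The number $a$ of rows born and the number $d$ of rows alive form a Markov
chain, which leaves the state $(a,d)$ at rate $m-a+d$. It visits at most $2k$
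states with $1\le d\le a\le k$. Given the sequence of states, $L_k$ is a sum
of independent exponential variables, one for each such state, with means
$$\frac d{(m-a+d)(n-k+a)}\le\frac a{m(n-k+a)}\le\frac1\rho .$$
This proves the first statement.

By Cauchy--Schwarz, the conditional variance is at least $1/(2k)$ times the
square of the conditional mean. Hence
$\operatorname{Var}L_k\ge E(L_k)^2/(2k)$. Finally
$E(L_k)\ge k^2/(2mn)=k/(2\rho)$ by (\ref{eq:bcr}). $\Box$\medskip

{\em Proof of Theorem~\ref{th:clt}:\/}\
By Theorem~\ref{th:zero}, the function $\log F(z)=\sum_{p\ge1}\kappa_pz^p/p!$
is holomorphic on $|z|\le\gamma\rho/\Lambda$. By Lemma~\ref{lem:chain} its
real part there is at most $4k\gamma/\Lambda$. The Borel--Carath\'eodory bound
for Taylor coefficients gives
$$\frac{|\kappa_p|}{p!}\le
\frac{8k\gamma}\Lambda\Big(\frac\Lambda{\gamma\rho}\Big)^p,$$
which is the first statement.

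Let $f$ be the characteristic function of
$(L_k-E(L_k))/\sqrt{\operatorname{Var}L_k}$. Let $T$ be a sufficiently small
absolute constant times $\sqrt k/\Lambda^2$. For $|t|\le T$, the lower bound
on the variance gives
$$\Big|\log f(t)+\frac{t^2}2\Big|\le
8k\sum_{p\ge3}\Big(\frac\Lambda\gamma\Big)^{p-1}
\Big(\frac{8t^2}k\Big)^{p/2}
=O\Big(\frac{\Lambda^2|t|^3}{\sqrt k}\Big),$$
and this is at most $t^2/4$. Therefore
$$|f(t)-e^{-t^2/2}|=O\big(\Lambda^2k^{-1/2}|t|^3e^{-t^2/4}\big).$$
By Esseen's smoothing inequality \cite[Section XVI.3]{f}, the supremum in the
theorem is at most a constant times
$$\frac1T+\int_{-T}^T\frac{|f(t)-e^{-t^2/2}|}{|t|}\,dt,$$
which is $O(\Lambda^2/\sqrt k)$. $\Box$

\section{Zeros for unequal rates}\label{sec:unequal}

Theorem~\ref{th:law} holds for every rank 1 rate matrix, so one might expect
the same of Conjecture~\ref{conj:w}. In fact the ratio of the smallest zero to
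the smallest pole can be arbitrarily small.

\begin{proposition}
There is a constant $z_0$ such that, for every large $k$, some rank 1 rate
matrix makes $E(e^{zL_k})$ holomorphic on $|z|\le\frac14\log k$, with a zero
within distance 1 of $z_0$.
\end{proposition}
{\em Proof:\/}\
Take $m=k+1$, $r_1=\dots=r_k=r=\log k$, $r_m=1$, and all $c_j=1/n$. The row
minima $e_i$ are independent exponentials with rates $r_i$. As $n\to\infty$
they lie in distinct columns with probability tending to 1. So $L_k$ tends in
distribution to
$$L=e_1+\dots+e_k-\max(0,T-e_m),\qquad\hbox{where }T=\max(e_1,\dots,e_k).$$
Assigning the first $k$ rows greedily shows that, for $n\ge2k$, $L_k$ is
stochastically smaller than $2(e_1+\dots+e_k)$. Hence $E(e^{zL_k})$ is
holomorphic on $|z|<r/2$, and it converges there locally uniformly to
$E(e^{zL})$.

For $t\ge0$ we have
$$E\,e^{-z\max(0,t-e_m)}=\frac{ze^{-t}-e^{-zt}}{z-1}.$$
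Call this entire function $f(z,t)$. Changing the rates of $e_1,\dots,e_k$ from
$r$ to $r-z$ gives
$$(1-z/r)^kE(e^{zL})=E\,f\Big(z,\frac{rT}{r-z}\Big).$$
This holds first for real $z$, and then, for large $k$, on $|z|\le r/4$ by
analytic continuation.

For each fixed real $a$,
$E(e^{aT})=\prod_{i\le k}(1-a/(ri))^{-1}\to e^a$ as $k\to\infty$. So $T\to1$
in probability, with bounded exponential moments, and the right side tends to
$f(z,1)$ locally uniformly. The equation $ze^z=e$ has infinitely many complex
roots, and any root $z_0\ne1$ is a zero of $f(z,1)$. Two applications of
Hurwitz's theorem, first choosing $k$ and then $n$, complete the proof. $\Box$

\begin{thebibliography}{99}

\bibitem{bcr} M. W. Buck, C. S. Chan and D. P. Robbins, On the expected value
of the minimum assignment, {\em Random Structures Algorithms\/} 21 (2002),
33--58. Numbering follows arXiv:math/0004175.

\bibitem{cs} D. Coppersmith and G. B. Sorkin, Constructive bounds and exact
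expectations for the random assignment problem, {\em Random Structures
Algorithms\/} 15 (1999), 113--144.

\bibitem{f} W. Feller, {\em An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{lw} S. Linusson and J. W\"astlund, A proof of Parisi's conjecture on
the random assignment problem, {\em Probab. Theory Related Fields\/} 128
(2004), 419--440.

\bibitem{lw2} S. Linusson and J. W\"astlund, A proof of a conjecture of Buck,
Chan and Robbins on the random assignment problem, arXiv:math/0307357.

\bibitem{ma} B. Maurey, Some deviation inequalities, {\em Geom. Funct.
Anal.\/} 1 (1991), 188--197.

\bibitem{mo} G. Mordant, A central limit theorem for the random assignment
problem, arXiv:2608.05123.

\bibitem{nps} C. Nair, B. Prabhakar and M. Sharma, Proofs of the Parisi and
Coppersmith--Sorkin random assignment conjectures, {\em Random Structures
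Algorithms\/} 27 (2005), 413--444.

\bibitem{p} G. Parisi, A conjecture on random bipartite matching,
arXiv:cond-mat/9801176.

\bibitem{t} M. Talagrand, A new isoperimetric inequality and the concentration
of measure phenomenon, in {\em Geometric Aspects of Functional Analysis},
Lecture Notes in Math. 1469, Springer, 1991, 94--124.

\bibitem{w05} J. W\"astlund, A proof of a conjecture of Buck, Chan, and
Robbins on the expected value of the minimum assignment, {\em Random
Structures Algorithms\/} 26 (2005), 237--251.

\bibitem{w10} J. W\"astlund, The mean field traveling salesman and related
problems, {\em Acta Math.\/} 204 (2010), 91--150.

\bibitem{w26} J. W\"astlund, Moment generating functions in combinatorial
optimization: Bipartite matching, arXiv:2602.07563.

\end{thebibliography}

\end{document}
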